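\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,times}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}
{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sg}{\mathsf{g}}

\begin{document}

\title{Microscopic Conductivity of Lattice Fermions with Coulomb Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ohm and Joule's laws at the microscopic scale for lattice fermions
that interact through the unscreened Coulomb potential in three dimensions.
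On bounded time intervals, the current density is linear in the field
strength $\eta$ up to $\Oh(\eta^2)$, and the heat production density is
quadratic up to $\Oh(|\eta|^3)$. The constants are independent of the sample,
the region where the field is applied, the temperature, the static potential
and a Yukawa screening mass $m\geq0$. The proof rests on a
Calder\'on--Zygmund estimate, in operator norm, for almost commuting
operator--valued functions. For short--range interactions, we also obtain the
1st law of thermodynamics and both response laws without the additional decay
hypothesis of Bru and de Siqueira Pedra.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BP1}, Bru and de Siqueira Pedra derive the 1st law of thermodynamics
and Ohm and Joule's laws for interacting lattice fermions driven out of
equilibrium by an electric field. Their work extends the study \cite{BPH} of
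free fermions. Its error terms are uniform with respect to (w.r.t.) the size of
the region in which the field acts, which permits the passage to macroscopic
laws in \cite{BP3}. The proofs use the Lieb--Robinson bounds for
multi--commutators of \cite{BP2} and need two hypotheses. The interaction must
be summable in space, and it must obey a further decay condition, which for a
power law $r^{-\varsigma}$ in dimension $d$ reads $\varsigma>3d$. In three
dimensions this asks for a decay faster than $r^{-9}$, whereas electrons
interact through $r^{-1}$. The Coulomb case is left open in
\cite[Section 2.4]{BP1}. Yukawa potentials of mass $m>0$ are covered there,
but the limit $m\downarrow0$ is not controlled.

Our aim is to close this gap:
\begin{itemize}
\item We prove Ohm and Joule's laws, with remainders of the same order as in
\cite{BP1}, for the pair potentials $\e^{-m|x|}/|x|$ on $\Z^3$, uniformly in
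$m\geq0$ and in the volume. The coupling has any sign and strength, and
finite--range interactions conserving the particle number may be added. In
dimension $d$, all powers $r^{-\varsigma}$ with $\varsigma>0$ and
$\varsigma\geq d-2$ are covered.

\item For general many--body interactions in the Banach space of \cite{BP1},
we remove the further decay condition. The 1st law always holds, and so do Ohm
and Joule's laws, with uniform remainders $o(\eta)$ and $o(\eta^2)$. The
remainders of \cite{BP1} are recovered for $\varsigma>2d$, and for all
$k$--body interactions in that space.
\end{itemize}
Two examples delimit these results. Our basic commutator estimate fails in
three dimensions for every power $0<\varsigma<1$ (Remark \ref{rem sharp}). The
remainder in Ohm's law cannot be uniform for all times, contrary to what is
stated in \cite[Theorem 3.7]{BP1} (Remark \ref{rem time}). Note also that we
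do not construct an infinite--volume dynamics for $m=0$, and that the
conductivities are only shown to converge along subsequences.

Lieb--Robinson bounds for general interactions require summability
\cite{LR,NOS,TW}. Lemm and Wessel \cite{LW} reach arbitrary power laws when
the terms of the Hamiltonian commute, and Wang and Hazzard \cite{WH} point to
the commutativity of the Coulomb terms as a possible source of better bounds.
Response theory on adiabatic time scales, at low temperature and for weak
short--range interactions, is developed in \cite{GLMP,HLW}. We know of no
earlier volume--independent response estimate for a many--body dynamics with
both hopping and three--dimensional Coulomb forces.

Our starting point is that a hopping event creates a dipole, so two such
events are coupled by second differences of the potential. For the Coulomb
potential this coupling decays like $r^{-3}$ and still fails to be summable.
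It is, however, a singular integral kernel. We exploit its cancellations by
writing the $L^4$ bound for second order Riesz transforms as a sum of squares,
which survives, up to controlled errors, when functions are replaced by almost
commuting operators. The scalar heat flow argument belongs to
Littlewood--Paley theory \cite{Stein,NV}. The stability of sums of squares
under approximate commutation is used, in another context, in \cite{CV}.

The main results are Theorems \ref{thm dyn}, \ref{thm first},
\ref{thm ohm} and \ref{thm joule}. The paper is arranged as follows:
\begin{itemize}
\item Section \ref{sec setting} describes the model and states the estimates
on its dynamics.
\item Section \ref{sec response} derives the laws of heat production and
conduction.
\item Section \ref{sec proofs} proves the estimates on the dynamics.
\end{itemize}

\begin{notation}\mbox{}\newline
Fix a time horizon $\mathrm{T}>0$ and a bound $\mathbf{C}\geq1$ for the data
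of the model. Constants $D$ may change from line to line. Unless stated
otherwise, they depend only on $d$, $\mathrm{T}$, $\mathbf{C}$ and, in the
short--range case, on the decay function $\mathbf{F}$. We write $\Oh(x)$ for a
quantity of norm at most $Dx$.
\end{notation}

\section{Dynamical Systems for Interacting Fermions}\label{sec setting}

\subsection{Fermions within Electromagnetic Fields}

Let $\mathcal{U}$ be the CAR algebra of $\Z^d$ with generators $a_x$, let
$\mathcal{U}_X$ be the subalgebra of a finite set $X$, and put
$n_x:=a_x^*a_x$. We omit spin, since a finite spin index only changes
constants. Each bond $b=(x,x+e_k)$ has a hopping amplitude
$\mathfrak{h}_b\in\mathbb{C}$ with $|\mathfrak{h}_b|\leq\mathbf{C}$. Set
\[
B_b:=\mathfrak{h}_b\,a_x^*a_{x+e_k}\ ,\qquad P_b:=2\,\mathrm{Re}\,B_b\ ,
\qquad I_b:=2\,\mathrm{Im}\,B_b\ .
\]
The internal energy of a finite sample $\Lambda\subset\Z^d$ is
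\begin{equation}\label{H}
H_\Lambda:=\sum_{b\subset\Lambda}P_b+\sum_{x\in\Lambda}\lambda_xn_x
+\sum_{X\subset\Lambda}\Psi_X+\frac12\sum_{x,y\in\Lambda}v(x-y)n_xn_y\ .
\end{equation}
Here $\Psi_X\in\mathcal{U}_X$ is even and self--adjoint, and $v$ is real and
even. The real numbers $\lambda_x$ are arbitrary and may depend on $\Lambda$.
They can thus contain disorder as well as the potential of a neutralizing
background.

The field acts on a finite non--empty set $\fs$ of bonds in $\Lambda$. Its
vector potential, integrated along $b$, is a real $C^1$ function
$t\mapsto\mathbf{A}_t(b)$ which vanishes for $t\leq0$ and for $b\notin\fs$. We
assume that $\mathbf{E}_t(b):=-\partial_t\mathbf{A}_t(b)$ is bounded by
$\mathbf{C}$. The rescaled fields of \cite{BP1} correspond to $|\fs|$ of order
$l^d$. At strength $\eta\in[-1,1]$, the electromagnetic potential energy and
the total current are
\[
W_t:=\sum_b2\,\mathrm{Re}\big((\e^{i\eta\mathbf{A}_t(b)}-1)B_b\big)\ ,\qquad
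j_{b,t}:=2\,\mathrm{Im}\big(\e^{i\eta\mathbf{A}_t(b)}B_b\big)\ .
\]
They are related by $\partial_tW_t=\eta\sum_b\mathbf{E}_t(b)j_{b,t}$.

\subsection{Short--Range and Coulomb Interactions}

As in \cite{BP1,NOS}, let $\mathbf{F}>0$ be non--increasing with
\[
\sum_{x\in\Z^d}\mathbf{F}(|x|)<\infty\ ,\qquad
\sup_{x\in\Z^d}\sum_{z\in\Z^d}
\frac{\mathbf{F}(|x-z|)\mathbf{F}(|z|)}{\mathbf{F}(|x|)}<\infty\ ,
\]
and let $\mathcal{W}$ be the space of interactions with finite norm
\[
\|\Psi\|_{\mathcal{W}}:=\sup_{x,y}\ \mathbf{F}(|x-y|)^{-1}
\sum_{X\supset\{x,y\}}\|\Psi_X\|\ .
\]
Let $\Gamma_t(x):=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$ be the heat kernel and
$\nabla_if(x):=f(x+e_i)-f(x)$. For $m\geq0$, define the regularized Yukawa
potential
\[
\mathrm{v}_m(x):=\int_1^\infty\e^{-m^2t}\big(\Gamma_t(x)-\Gamma_t(0)\big)\dd t\ .
\]
We always assume one of the following two conditions:
\begin{itemize}
\item[(S)] \emph{Short--range case.} $v=0$ and
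$\|\Psi\|_{\mathcal{W}}\leq\mathbf{C}$.
\item[(C)] \emph{Coulomb case.} Each $\Psi_X$ commutes with
$\sum_{x\in X}n_x$, has norm at most $\mathbf{C}$, and vanishes if
$\mathrm{diam}\,X>\mathbf{C}$. Moreover, for some $\gamma\in\R$ and $m\geq0$,
\begin{equation}\label{C}
|\gamma|+\sum_{i,j=1}^d\sum_{x\in\Z^d}
\big|\nabla_i\nabla_j(v-\gamma\mathrm{v}_m)(x)\big|\leq\mathbf{C}\ .
\end{equation}
\end{itemize}
For $d=3$ one has $\e^{-m|x|}/(4\pi|x|)=\int_0^\infty\e^{-m^2t}\Gamma_t(x)\dd t$.
So the potential $\e^{-m|x|}/|x|$, with any fixed value at the origin,
satisfies (\ref{C}) uniformly in $m\geq0$. So does the potential
$\e^{-m|x|}/(1+|x|)$ of \cite{BP1}, since the difference of the two has second
differences $\Oh(|x|^{-4})$. Condition (\ref{C}) also holds for $|x|^{2-d}$ if
$d\geq3$ and for $\ln|x|$ if $d=2$. With $\gamma=0$, it holds for all summable
potentials and for $(1+|x|)^{-\varsigma}$ with $\varsigma>d-2$.

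Remainders will be measured by a non--decreasing function
$\varpi(\epsilon)\geq\epsilon$. In case (C) we set $\varpi(\epsilon):=\epsilon$,
and in case (S)
\[
\varpi(\epsilon):=\epsilon+\sup_x\sum_{X\ni x}|X|\min\{1,\epsilon|X|\}\,
\|\Psi_X\|\ .
\]
The latter is $\Oh(k\epsilon)$ if $\Psi_X=0$ for $|X|>k$. In general, order
the points of $X$ by their distance to $x$. The $j$th point $y$ satisfies
$j\leq(2|x-y|+1)^d$, and
$N\min\{1,\epsilon N\}\leq2\sum_{j\leq N}\min\{1,\epsilon j\}$. Hence
\begin{equation}\label{modulus}
\varpi(\epsilon)\leq\epsilon+2\|\Psi\|_{\mathcal{W}}\sum_{z\in\Z^d}
\mathbf{F}(|z|)\min\{1,\epsilon(2|z|+1)^d\}\ ,
\end{equation}
which tends to zero as $\epsilon\downarrow0$. For
$\mathbf{F}(r)=(1+r)^{-\varsigma}$ it is $\Oh(\epsilon^{\varsigma/d-1})$ if
$d<\varsigma<2d$, and $\Oh(\epsilon)$ if $\varsigma>2d$. The decay condition of
\cite[Section 3.1]{BP1} implies $\sum_z|z|^{2d}\mathbf{F}(|z|)<\infty$, and
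thus also $\varpi(\epsilon)=\Oh(\epsilon)$.

\subsection{Dynamics Driven by Electromagnetic Fields}

Let $\tau_t$ and $\tau^{(\eta)}_t$ be the Heisenberg dynamics from time $0$ to
time $t$ generated by $H_\Lambda$ and $H_\Lambda+W_t$, respectively.

We also allow $\Lambda=\Z^d$ whenever all the terms of (\ref{H}) together form
an interaction $\Phi\in\mathcal{W}$ for some $\mathbf{F}$. This covers Yukawa
potentials with $m>0$ and bounded $\lambda_x$. In that case we use the
following facts from \cite[Theorems 2.1--2.2]{BP1} and
\cite[Theorem 3.1]{BP2}. The dynamics $\tau^{L}_t$ of the boxes
$\Lambda_L:=[-L,L]^d\cap\Z^d$ converge strongly to a $C_0$--group $\tau_t$,
whose generator is $\delta=i\sum_X[\Phi_X,\cdot\,]$ on local elements. For
even $B\in\mathcal{U}_X$, any $B'\in\mathcal{U}_{X'}$ and $|t|\leq\mathrm{T}$,
\begin{equation}\label{LR}
\|[\tau^L_t(B),B']\|\leq D_\Phi\|B\|\,\|B'\|\sum_{x\in X,\,y\in X'}
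\mathbf{F}(|x-y|)\ ,
\end{equation}
with $D_\Phi$ independent of $L$. Finally,
$\tau^{(\eta)}_t=\tau_t(\mathfrak{U}_t^*\cdot\mathfrak{U}_t)$, where the unitary
\begin{equation}\label{dyson}
\mathfrak{U}_t:=\mathbf{1}+\sum_{k\geq1}(-i)^k\int_{t\geq s_1\geq\dots\geq s_k\geq0}
\tau_{s_1-t}(W_{s_1})\cdots\tau_{s_k-t}(W_{s_k})\,\dd^ks
\end{equation}
is a series that converges in the graph norm of $\delta$. In particular, the
driven dynamics also converge strongly.

\begin{satz}[Uniform bounds on the dynamics]\label{thm dyn}\mbox{}\newline
Assume (S) or (C). Let $t\in[0,\mathrm{T}]$ and
$G=\sum_{b\in\fs}(w_bB_b+w'_bB_b^*)$ with $|w_b|,|w'_b|\leq1$.\newline
\emph{(i)} First order.
$\|\tau^{(\eta)}_t(G)-\tau_t(G)\|\leq D|\eta|\,|\fs|$.\newline
\emph{(ii)} Second order.
\[
\Big\|\tau^{(\eta)}_t(G)-\tau_t(G)+i\eta\int_0^t\sum_b\mathbf{A}_s(b)
[\tau_s(I_b),\tau_t(G)]\,\dd s\Big\|\leq D|\eta|\,\varpi(|\eta|)\,|\fs|\ .
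\]
\emph{(iii)} Commutators. Assume (C), and let $G_1,G_2$ be finite linear
combinations of the operators $a_x^*a_y$, $|x-y|=1$, with coefficient vectors
$w_1,w_2$. Then
\[
\|[G_1,\tau_t(G_2)]\|\leq D\|w_1\|_2\|w_2\|_2\ .
\]
\end{satz}

The proof is given in Section \ref{sec proofs}. We stress that $D$ does not
depend on $\Lambda$, $\fs$, $\lambda$ or $m$.

\begin{bemerkung}[The Coulomb exponent is critical]\label{rem sharp}
\mbox{}\newline\upshape
Assertion (iii) fails for $d=3$ and $v(x)=(1+|x|)^{-\varsigma}$ with
$0<\varsigma<1$. Indeed, let $\mathfrak{h}=0$ and $\Psi=0$. Take two cubes of
side $\epsilon l$, displaced from each other by $le_1$, and tile them with
disjoint bonds $b=(x,x+e_1)$. Create one particle on each bond with
$(a_x^*+a_{x+e_1}^*)/\sqrt2$. Put $C_b:=a_x^*a_{x+e_1}$ and
$T_{bb'}:=2v(z)-v(z+e_1)-v(z-e_1)$, where $z:=x-x'$. By (\ref{dipole}) below,
$\tau_t(C_b)=\e^{itE_b}C_b$, and for $b\neq b'$ the expectation of
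$[C_{b'},\tau_t(C_b)]$ equals
\[
\tfrac12\,\e^{i\phi_b}\sin(tT_{bb'}/2)\prod_{c\neq b,b'}\cos(tT_{bc}/2)\ ,
\]
with a phase $\phi_b$ independent of $b'$. Since $\sum_cT_{bc}^2$ is bounded
uniformly in $l$, the product is at least $1/2$ for a small fixed $t>0$. For
small fixed $\epsilon$ and $b,b'$ in different cubes, $T_{bb'}$ has constant
sign and is of order $l^{-2-\varsigma}$. With suitable unimodular
coefficients, the left side of (iii) is therefore at least of order
$l^{4-\varsigma}$, while the right side is of order $l^3$.
\end{bemerkung}

\section{Heat Production and Current Linear Response}\label{sec response}

Let $\varrho$ be any $(\tau,\beta)$--KMS state with $\beta\in(0,\infty)$, that
is, the Gibbs state if $\Lambda$ is finite. The state at time $t\geq0$ is
$\rho_t:=\varrho\circ\tau^{(\eta)}_t$. All estimates are uniform w.r.t.
$\beta$ and $\varrho$.

\subsection{Heat Production}

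Following \cite{BP1}, the heat production, the internal energy increment and
the electromagnetic potential energy are
\[
\mathbf{Q}(t):=\beta^{-1}\mathrm{S}(\rho_t|\varrho)\ ,\qquad
\mathbf{S}(t):=(\rho_t-\varrho)(H_\Lambda)\ ,\qquad
\mathbf{P}(t):=\rho_t(W_t)\ .
\]
Here $\mathrm{S}$ is Araki's relative entropy. If $\Lambda=\Z^d$, then
$\mathbf{S}(t)$ stands for the limit of $(\rho_t-\varrho)(H_{\Lambda_L})$ as
$L\to\infty$.

\begin{satz}[1st law of thermodynamics]\label{thm first}\mbox{}\newline
Let $\Lambda$ be finite, or let $\Lambda=\Z^d$ and $\Phi\in\mathcal{W}$. For
all $t\geq0$, $\mathbf{S}(t)$ exists and
\[
\mathbf{Q}(t)=\mathbf{S}(t)\geq0\ ,\qquad
\mathbf{S}(t)+\mathbf{P}(t)=\int_0^t\rho_s(\partial_sW_s)\,\dd s\ .
\]
\end{satz}

\begin{proof}
In finite volume the first identity holds because a unitary evolution
preserves the von Neumann entropy. The second one is the expectation of
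\begin{equation}\label{balance}
\tau^{(\eta)}_t(H_\Lambda+W_t)-H_\Lambda
=\int_0^t\tau^{(\eta)}_s(\partial_sW_s)\,\dd s\ .
\end{equation}
Let $\Lambda=\Z^d$, write $H_L:=H_{\Lambda_L}$, and let $B$ be even and local.
By (\ref{LR}), $\|[\Phi_X,\tau^L_s(B)]\|$ has a majorant that is summable over
$X$ and independent of $L$ and $|s|\leq t$. Dominated convergence gives
\[
i\sum_X[\Phi_X,\tau_s(B)]=\lim_{L\to\infty}i[H_L,\tau^L_s(B)]
=\lim_{L\to\infty}\tau^L_s(i[H_L,B])=\delta(\tau_s(B))\ .
\]
Thus both $i[H_L,\tau_s(B)]$ and $i[H_L,\tau^L_s(B)]$ converge boundedly to
$\delta(\tau_s(B))$. This is the only point for which the additional decay is
invoked in the proof of \cite[Theorem 3.2]{BP1}, and we conclude as there.
Leibniz's rule in (\ref{dyson}) shows that
$i[H_L,\mathfrak{U}_t]\to\delta(\mathfrak{U}_t)$, whence
$\mathbf{S}(t)=-i\varrho(\mathfrak{U}_t^*\delta(\mathfrak{U}_t))$. For a KMS
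state and a unitary in the domain of $\delta$, this expression equals
$\beta^{-1}\mathrm{S}(\varrho(\mathfrak{U}_t^*\cdot\mathfrak{U}_t)|\varrho)$,
by \cite[Theorem 1.1]{JP}. The finite--volume version $\mathfrak{U}^L_t$ of
(\ref{dyson}) likewise satisfies
$i[H_L,\mathfrak{U}^L_t]\to\delta(\mathfrak{U}_t)$. So (\ref{balance}) passes
to the limit and yields the second identity.
\end{proof}

\subsection{Charge Transport Coefficients}

The paramagnetic and diamagnetic transport coefficients are
\[
\sigma_{\mathrm{p}}(b,b',t):=\int_0^t\varrho\big(i[I_{b'},\tau_s(I_b)]\big)\dd s\ ,
\qquad\sigma_{\mathrm{d}}(b):=-\varrho(P_b)\ .
\]
The sign of $\sigma_{\mathrm{d}}$, which is opposite to the one in \cite{BP1},
is dictated by our definition of $j_{b,t}$. The linear response currents are
\[
J_{\mathrm{p}}(t,b):=\int_0^t\sum_{b'}\sigma_{\mathrm{p}}(b,b',t-s)
\mathbf{E}_s(b')\,\dd s\ ,\qquad
J_{\mathrm{d}}(t,b):=\sigma_{\mathrm{d}}(b)\int_0^t\mathbf{E}_s(b)\,\dd s\ .
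\]
If $\Lambda_{l+1}\subset\Lambda$, the space--averaged paramagnetic conductivity
is the matrix
\[
\{\Xi_{\mathrm{p},l}(t)\}_{k,q}:=|\Lambda_l|^{-1}\sum_{x,y\in\Lambda_l}
\sigma_{\mathrm{p}}\big((x,x+e_k),(y,y+e_q),t\big)\ .
\]
In case (C), Theorem \ref{thm dyn} (iii) immediately gives
\begin{equation}\label{equi}
\|\Xi_{\mathrm{p},l}(t_1)-\Xi_{\mathrm{p},l}(t_2)\|\leq D|t_1-t_2|\ ,
\qquad t_1,t_2\in[0,\mathrm{T}]\ .
\end{equation}
This extends \cite[Theorem 3.6]{BP1} to Coulomb interactions.

\subsection{Microscopic Ohm's Law}

For weights $w_b\in[-1,1]$, define the paramagnetic and diamagnetic current
densities by
\[
\mathbb{J}_{\mathrm{p}}(t):=\frac1{|\fs|}\sum_{b\in\fs}w_b(\rho_t-\varrho)(I_b)\ ,
\qquad
\mathbb{J}_{\mathrm{d}}(t):=\frac1{|\fs|}\sum_{b\in\fs}w_b\,\rho_t(j_{b,t}-I_b)\ .
\]

\begin{satz}[Microscopic Ohm's law]\label{thm ohm}\mbox{}\newline
Assume (S) or (C). For all $t\in[0,\mathrm{T}]$,
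\begin{align*}
\mathbb{J}_{\mathrm{p}}(t)&=\frac\eta{|\fs|}\sum_{b\in\fs}w_bJ_{\mathrm{p}}(t,b)
+\Oh\big(|\eta|\varpi(|\eta|)\big)\ ,\\
\mathbb{J}_{\mathrm{d}}(t)&=\frac\eta{|\fs|}\sum_{b\in\fs}w_bJ_{\mathrm{d}}(t,b)
+\Oh(\eta^2)\ .
\end{align*}
In particular, in the Coulomb case both remainders are $\Oh(\eta^2)$,
uniformly w.r.t. $\Lambda$, $\fs$, $\beta$, $\lambda$ and $m\geq0$.
\end{satz}

\begin{proof}
Apply $\varrho$ to Theorem \ref{thm dyn} (ii) with $G=\sum_bw_bI_b$. As
$\varrho$ is $\tau$--invariant, the coefficient of $\eta$ in
$(\rho_t-\varrho)(I_b)$ is
\[
-\int_0^t\sum_{b'}\mathbf{A}_s(b')\,
(\partial_t\sigma_{\mathrm{p}})(b,b',t-s)\,\dd s\ .
\]
This equals $J_{\mathrm{p}}(t,b)$ after an integration by parts, because
$\mathbf{A}_0=0$ and $\sigma_{\mathrm{p}}(b,b',0)=0$. Next,
$j_{b,t}-I_b=\eta\mathbf{A}_t(b)P_b+\Oh(\eta^2)$. By Theorem \ref{thm dyn} (i),
we may replace $\rho_t$ with $\varrho$ in the sum of the leading terms. Since
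$\mathbf{A}_t=-\int_0^t\mathbf{E}_s\dd s$, the second assertion follows.
\end{proof}

For a homogeneous field in $\Lambda_l$, with $w$ selecting the bonds of one
direction, the paramagnetic linear term is, up to normalization, the time
convolution of the field with $\Xi_{\mathrm{p},l}$, as in \cite{BP1}. Consider
in case (C) any sequence of systems with the same bound $\mathbf{C}$, for
instance with $l\to\infty$ and $m\downarrow0$. By (\ref{equi}) and the
Arzel\`a--Ascoli theorem, the conductivities converge along a subsequence.
Along it, every limit point of the current densities obeys Ohm's law with the
limiting conductivities and a remainder $\Oh(\eta^2)$.

\begin{bemerkung}[Bounded time intervals are necessary]\label{rem time}
\mbox{}\newline\upshape
The remainder cannot be uniform in $t\geq0$, however fast the interaction
decays. Take $d=1$, $\lambda=0$, $\mathfrak{h}_b=-1$ on the dimers
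$b=(2j,2j+1)$, and $\mathfrak{h}_b=0$ elsewhere. This one--particle Hamiltonian
is allowed in \cite{BP1}. Let $N_j$ be the occupation number of the antibonding
orbital $(a_{2j}-a_{2j+1})/\sqrt2$. Choose $0=l_0<l_1<\cdots$ with
$l_{n-1}/l_n\to0$, and form the blocks
$\mathfrak{B}_n:=\{j:l_{n-1}\leq|j|<l_n\}$. The interaction consists of the
terms $\epsilon_nN_jN_k$ with $j<k$ in $\mathfrak{B}_n$. If $\epsilon_n>0$
tends to zero fast enough, then it belongs to $\mathcal{W}$ and
$\epsilon_nl_n^2\to0$. The KMS state is the product of the Gibbs states of the
blocks. An estimate that is uniform in $\beta$ extends to the limit
$\beta\to\infty$, in which exactly the bonding orbitals are filled.

Apply to the dimers $|j|<l_n$ a homogeneous pulse $\mathbf{A}_t$ supported in
$[0,1]$ with $\int\mathbf{A}_t\e^{2it}\dd t\neq0$, and fix a small
$\eta\neq0$. Up to an error $\Oh(\epsilon_nl_n^2)$, the state of
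$\mathfrak{B}_n$ at time $1$ is the product vector obtained without
interaction. In this vector, $N_j=1$ has a probability $p\in(0,1/2)$. After a
further time $\pi/\epsilon_n+s$, with $0\leq s\leq\pi$, the interaction has
multiplied the current on each dimer of $\mathfrak{B}_n$ by
\[
\prod_{k\in\mathfrak{B}_n\setminus\{j\}}\langle\e^{i\pi N_k}\rangle
=(1-2p)^{|\mathfrak{B}_n|-1}\ ,
\]
up to the same error. So the current density at these times tends to zero as
$n\to\infty$. The linear response, on the other hand, only involves vectors
with at most one excited dimer, on which the interaction vanishes. For
$t\geq1$ it is a sinusoid of period $\pi$, with a non--zero amplitude
independent of $n$. The supremum of the remainder over $n$ and $t$ is therefore
at least of order $|\eta|$.
\end{bemerkung}

\subsection{Microscopic Joule's Law}

The work of the field splits into the diamagnetic energy
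$\mathfrak{I}_{\mathrm{d}}(t):=\varrho(W_t)$ and the paramagnetic energy
increment
$\mathfrak{I}_{\mathrm{p}}:=\mathbf{S}+\mathbf{P}-\mathfrak{I}_{\mathrm{d}}$.

\begin{satz}[Microscopic Joule's law]\label{thm joule}\mbox{}\newline
Assume (S) or (C). For $t\in[0,\mathrm{T}]$, each of the following identities
holds up to an error $\Oh(\eta^2\varpi(|\eta|)|\fs|)$, which is
$\Oh(|\eta|^3|\fs|)$ in the Coulomb case:
\begin{align*}
&\mathrm{(p)}&\mathfrak{I}_{\mathrm{p}}(t)&=\eta^2\int_0^t\sum_b
J_{\mathrm{p}}(s,b)\mathbf{E}_s(b)\,\dd s\ ,\\
&\mathrm{(d)}&\mathfrak{I}_{\mathrm{d}}(t)&=\sum_b\Big(\eta\varrho(I_b)
+\frac{\eta^2}2J_{\mathrm{d}}(t,b)\Big)\int_0^t\mathbf{E}_s(b)\,\dd s\ ,\\
&(\mathbf{Q})&\mathbf{Q}(t)&=\mathfrak{I}_{\mathrm{p}}(t)
-\eta^2\sum_bJ_{\mathrm{p}}(t,b)\int_0^t\mathbf{E}_s(b)\,\dd s\ ,\\
&(\mathbf{P})&\mathbf{P}(t)&=\mathfrak{I}_{\mathrm{d}}(t)
+\eta^2\sum_bJ_{\mathrm{p}}(t,b)\int_0^t\mathbf{E}_s(b)\,\dd s\ .
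\end{align*}
\end{satz}

\begin{proof}
Assertion (d) is the Taylor expansion of $\varrho(W_t)$. By Theorem
\ref{thm first},
\[
\mathfrak{I}_{\mathrm{p}}(t)=\int_0^t(\rho_s-\varrho)(\partial_sW_s)\,\dd s\ ,
\qquad\mathbf{P}(t)-\mathfrak{I}_{\mathrm{d}}(t)=(\rho_t-\varrho)(W_t)\ .
\]
Now $\partial_sW_s=\eta\sum_b\mathbf{E}_s(b)I_b+\eta^2G$ and
$W_t=-\eta\sum_b\mathbf{A}_t(b)I_b+\eta^2G'$, where $G,G'$ are bounded
multiples of sums of the kind considered in Theorem \ref{thm dyn}. By part (i)
of that theorem, they contribute $\Oh(|\eta|^3|\fs|)$. Theorem \ref{thm ohm},
applied to the remaining terms, gives (p) and ($\mathbf{P}$). Finally,
($\mathbf{Q}$) follows from
$\mathbf{Q}=\mathfrak{I}_{\mathrm{p}}+\mathfrak{I}_{\mathrm{d}}-\mathbf{P}$.
\end{proof}

If $\mathbf{A}_t=0$ for $t\geq\mathrm{T}$, then all these expressions are
constant after time $\mathrm{T}$, and Joule's law is uniform for all times.

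\section{Technical Proofs}\label{sec proofs}

We prove Theorem \ref{thm dyn}. By strong convergence, it suffices to consider
finite $\Lambda$. The integral in (ii) is, up to the factor $-\eta$, the
derivative of $\tau^{(\eta)}_t(G)$ at $\eta=0$. So (i) and (ii) follow from
\begin{equation}\label{goal}
\|\partial_\eta\tau^{(\eta)}_t(G)\|\leq D|\fs|\ ,\quad
\|\partial_\eta\tau^{(\eta)}_t(G)-\partial_\eta\tau^{(\eta)}_t(G)|_{\eta=0}\|
\leq D\varpi(|\eta|)|\fs|\ .
\end{equation}

\subsection{Short--Range Interactions}

Assume (S). Passing to the interaction picture w.r.t. $\sum_x\lambda_xn_x$
changes neither supports nor norms. We may thus take the Hamiltonian to be
$\sum_X\Phi_X(t,\eta)$, where $\sum_{X\ni x}|X|\,\|\Phi_X\|\leq D$ for all $x$.
Only the bond terms depend on $\eta$, and their first two derivatives are
bounded.

For an even $B\in\mathcal{U}_X$ with $\|B\|\leq1$, put
\[
\mathsf{B}:=\tau^{(\eta)}_t(B)\ ,\qquad
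\mathsf{H}:=\sum_{X'\cap X\neq\emptyset}\tau^{(\eta)}_t(\Phi_{X'}(t,\eta))\ ,
\]
so that $\partial_t\mathsf{B}=i[\mathsf{H},\mathsf{B}]$. Let primes on these
operators denote derivatives in $\eta$. Then
$\partial_t\mathsf{B}'=i[\mathsf{H},\mathsf{B}']+i[\mathsf{H}',\mathsf{B}]$.
The first term generates isometries, so
$\|\mathsf{B}'(t)\|\leq2\int_0^t\|\mathsf{H}'\|$. If $a(t)$ is the supremum of
$\|\mathsf{B}'(t)\|/|X|$ over $X$ and $B$, then
$\|\mathsf{H}'\|\leq D|X|(1+a)$. Gr\"onwall's lemma yields
\begin{equation}\label{first}
\|\mathsf{B}'\|+\|\mathsf{H}'\|\leq D|X|\ .
\end{equation}

Let $\Delta$ denote the increment between the parameter values $0$ and $\eta$.
We have
\[
\partial_t\Delta\mathsf{B}'=i[\mathsf{H}_\eta,\Delta\mathsf{B}']
+i[\Delta\mathsf{H},\mathsf{B}'_0]+i[\mathsf{H}'_0,\Delta\mathsf{B}]
+i[\Delta\mathsf{H}',\mathsf{B}_\eta]\ .
\]
By (\ref{first}), the two middle terms are $\Oh(|\eta||X|^2)$, while
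$\Delta\mathsf{B}'=\Oh(|X|)$ in any case. With
$c(t):=\sup_x\sum_{X\ni x}\|\Delta(\tau^{(\eta)}_t(\Phi_X))'\|$ we obtain
\begin{equation}\label{second}
\|\Delta\mathsf{B}'(t)\|\leq D|X|\min\{1,|\eta||X|\}+2|X|\int_0^tc(s)\,\dd s\ .
\end{equation}
Apply this to $B=\Phi_X(t,0)/\|\Phi_X(t,0)\|$ and sum over $X\ni x$. The
explicit dependence of the bond terms on $\eta$ contributes $\Oh(|\eta|)$.
Hence $c(t)\leq D\varpi(|\eta|)+D\int_0^tc$, and $c\leq D\varpi(|\eta|)$. Now
(\ref{first}) and (\ref{second}), applied to each bond of $\fs$, prove
(\ref{goal}).

\subsection{Heisenberg Equations with Coulomb Interactions}

Assume (C) from now on. Let $\mathsf{M}_\mu$ run over the monomials
$a^*_{x_1}\cdots a^*_{x_p}a_{y_p}\cdots a_{y_1}$, $p\geq1$, whose support lies
in $\Lambda$ and has diameter at most $\mathbf{C}$. A label $\mu$ consists of a
position $x_\mu\in\Z^d$, determined by the support, and one of boundedly many
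shapes. Write $\mu\sim\nu$ if the supports meet. Up to an additive constant,
\[
H_\Lambda+W_t=\sum_\mu h_\mu(t,\eta)\mathsf{M}_\mu+\mathcal{V}(n)\ ,
\]
where $\mathcal{V}(n)$ collects the static and the pair potential. The $h_\mu$
and their first two derivatives in $\eta$ are bounded by $D$. The derivatives
vanish unless $\mathsf{M}_\mu$ is a hopping along a bond of $\fs$.

We have $[n_x,\mathsf{M}_\mu]=q_\mu(x)\mathsf{M}_\mu$ with
$\sum_xq_\mu(x)=0$. Define the self--adjoint operator
$E_\mu:=\mathcal{V}(n)-\mathcal{V}(n-q_\mu)$, which is affine in $n$, and the
numbers $T_{\mu\nu}:=\sum_{x,y}q_\mu(x)v(x-y)q_\nu(y)$. Then
\begin{equation}\label{dipole}
[\mathcal{V}(n),\mathsf{M}_\mu]=E_\mu\mathsf{M}_\mu\ ,\qquad
[E_\mu,\mathsf{M}_\nu]=T_{\mu\nu}\mathsf{M}_\nu\ .
\end{equation}
So $Y_\mu:=\tau^{(\eta)}_t(\mathsf{M}_\mu)$ and
$\mathcal{E}_\mu:=\tau^{(\eta)}_t(E_\mu)$ solve the closed system
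\[
\partial_tY_\mu=i\sum_{\nu\sim\mu}h_\nu[Y_\nu,Y_\mu]+i\mathcal{E}_\mu Y_\mu\ ,
\qquad\partial_t\mathcal{E}_\mu=-i\sum_\nu T_{\mu\nu}h_\nu Y_\nu\ .
\]
There is no uniform bound on $\mathcal{E}_\mu$. We remove it with the unitary
solution of $\partial_tU_\mu(t,s)=i\mathcal{E}_\mu(t)U_\mu(t,s)$,
$U_\mu(s,s)=\mathbf{1}$. If $\mathrm{D}$ is $\partial_\eta$ or the commutator
with a fixed operator, then
\begin{align}
\mathrm{D}Y_\mu(t)&=U_\mu(t,s)\,\mathrm{D}Y_\mu(s)\notag\\
&\quad+i\int_s^tU_\mu(t,r)\Big\{\sum_{\nu\sim\mu}
\mathrm{D}\big(h_\nu[Y_\nu,Y_\mu]\big)+(\mathrm{D}\mathcal{E}_\mu)Y_\mu\Big\}(r)\,\dd r\ ,
\label{Ystep}\\
\mathrm{D}\mathcal{E}_\mu(t)&=\mathrm{D}\mathcal{E}_\mu(s)
-i\int_s^t\sum_\nu T_{\mu\nu}\,\mathrm{D}(h_\nu Y_\nu)(r)\,\dd r\ .\label{Estep}
\end{align}
The same equations hold for $\mathrm{D}=\partial_\eta^2$, with the additional
term $2(\partial_\eta\mathcal{E}_\mu)(\partial_\eta Y_\mu)$ inside the braces.
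After Leibniz's rule they are linear Volterra equations in finite dimension,
and are thus solved by iteration. We call one use of (\ref{Ystep}) a
\emph{$Y$--step} and one use of (\ref{Estep}) an \emph{$\mathcal{E}$--step}.
Only $\mathcal{E}$--steps involve $T$, and two of them never follow each other.

Each $q_\mu$ is a bounded sum of nearest neighbor dipoles. For fixed shapes,
$T_{\mu\nu}=T(x_\mu-x_\nu)$ is therefore a bounded sum of translates of the
functions $\pm\nabla_i\nabla_jv$. The derivatives of $\mathrm{v}_m$ of order
$k=2,3$ are $\Oh((1+|x|)^{2-d-k})$, uniformly in $m$. This has two
consequences. First, $|T|\leq\Theta$ for a function $\Theta$ with
\begin{equation}\label{Theta}
\|\Theta\|_{\ell^{1/(1-\theta)}}\leq D/\theta\ ,\qquad0<\theta\leq1/2\ .
\end{equation}
Second, introduce the \emph{Riesz kernels}
\[
K^{(s)}\equiv K^{(s)}_{ij}:=\int_s^\infty\partial_i\partial_j\Gamma_t\,\dd t\ ,
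\qquad s\geq1\ .
\]
An integration by parts gives
$\partial_i\partial_j\mathrm{v}_m=\e^{-m^2}K^{(1)}_{ij}
-\int_1^\infty m^2\e^{-m^2s}K^{(s)}_{ij}\dd s$. The third derivatives of
$\mathrm{v}_m$ have an integrable majorant, so (\ref{C}) implies that, for
$x,y\in\R^d$,
\begin{equation}\label{decomp}
T(\lfloor x\rfloor-\lfloor y\rfloor)=\sum_{i,j}\int K^{(s)}_{ij}(x-y)\,
\pi_{ij}(\dd s)+\xi(x,y)\,\varphi(x-y)\ .
\end{equation}
Here the $\pi_{ij}$ are measures on $[1,\infty)$ of total variation at most
$D$, $|\xi|\leq1$ and $\|\varphi\|_1\leq D$.

\begin{lemma}[A square--summable Lieb--Robinson bound]\label{lem LR}
\mbox{}\newline
There is a function $F$ on $\Z^d$ with $\|F\|_2\leq D$ such that
$\|[Z_\mu,Z'_\nu]\|\leq F(x_\mu-x_\nu)$ whenever $Z,Z'$ are among $Y$,
$\mathcal{E}$, $U$ and their adjoints, taken at the same $\eta$ and at
arbitrary times in $[0,\mathrm{T}]$.
\end{lemma}

\begin{proof}
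Let $\chi$ be the indicator function of the bounded set of differences
$x_\mu-x_\nu$ with $\mu\sim\nu$. We may assume that $\Theta\geq2\chi$. Let
$\mathrm{D}$ be the commutator with $Y_\nu(s)$ or $\mathcal{E}_\nu(s)$. By
(\ref{dipole}), $\mathrm{D}Y_\mu(s)$ and $\mathrm{D}\mathcal{E}_\mu(s)$ are
bounded by $\Theta(x_\mu-x_\nu)$. Iterate (\ref{Ystep})--(\ref{Estep}) and take
norms. The terms with $n$ time integrals, $k$ of which come from
$\mathcal{E}$--steps, are bounded by
\[
\frac{D^n}{n!}\big(\chi^{*(n-k)}*\Theta^{*(k+1)}\big)(x_\mu-x_\nu)\ ,
\qquad k\leq\frac{n+1}2\ .
\]
Young's inequality and (\ref{Theta}) with $\theta=1/(2k+2)$ give
$\|\Theta^{*(k+1)}\|_2\leq(D(k+1))^{k+1}$. The sum over $n$ and $k$ thus
converges in $\ell^2$. This settles $Y$ and $\mathcal{E}$, and also their
adjoints, which are of the same form. For $U$, use once or twice that
\[
\|[U_\mu(t,s)^*,Z]\|=\|[U_\mu(t,s),Z]\|
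\leq\int_0^{\mathrm{T}}\|[\mathcal{E}_\mu(r),Z]\|\,\dd r\ .
\]
\end{proof}

\subsection{Singular Integrals of Almost Commuting Operators}

Since $F$ need not be summable, Lemma \ref{lem LR} does not by itself control
the response to an extended field. We have to use the cancellations of the
Riesz kernels. In this subsection, $D$ depends on $d$ only. Fix a
finite--dimensional Hilbert space $\mathcal{H}$, an integer $n\geq2$ and a
number $\mathsf{V}<\infty$.

A \emph{field} is a measurable map $X:\R^d\to\mathcal{B}(\mathcal{H})$ with
$\|X(x)\|\leq1$ that vanishes outside a set of measure at most $\mathsf{V}$.
For $\kappa\geq1$, a set of fields is \emph{$\kappa$--admissible} if the
following holds for any two, possibly equal, fields $X,X'$ among its members
and their adjoints: there is a measurable $F_{XX'}:\R^d\to[0,2]$ with
\[
\|[X(x),X'(y)]\|\leq F_{XX'}(x-y)\ ,\qquad\|F_{XX'}\|_2\leq\kappa\ .
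\]
This property is preserved if we add translates, real and imaginary parts, or
products with scalar functions of modulus at most one. Adding products of at
most $N$ members replaces $\kappa$ with $N^2\kappa$.

A \emph{star} consists of the following data:
\begin{itemize}
\item A tree formed by a center and two, three or four paths issuing from it,
called legs. Each leg has at most $n$ edges, and possibly none. Each edge
$e=(e_+,e_-)$ carries a kernel $\psi_e$ on $\R^d$.
\item For each leg $i$, with endpoint $\mathsf{e}_i$, an exponent
$p_i\in\{2,4\}$ and a scalar function with $\|f_i\|_{p_i}\leq1$. We require
$\sum_i1/p_i=1$.
\item A word of $N\leq5n$ letters. The $r$th letter is a field $X_r$ attached
to a vertex $\mathsf{a}_r$. Every vertex other than the center carries at least
one letter.
\end{itemize}
The \emph{value} of the star is the integral, over one point of $\R^d$ for each
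vertex,
\[
\mathcal{S}:=\int\prod_e\psi_e(x_{e_+}-x_{e_-})\prod_if_i(x_{\mathsf{e}_i})\
X_1(x_{\mathsf{a}_1})\cdots X_N(x_{\mathsf{a}_N})\ .
\]
To \emph{freeze} an edge $e$ is to fix $z_e:=x_{e_+}-x_{e_-}$. Apart from the
factor $\psi_e(z_e)$, this leaves the star in which $e$ is contracted and some
fields and functions are translated.

\begin{proposition}[Calder\'on--Zygmund bound for stars]\label{prop star}
\mbox{}\newline
If a star has $k$ edges, all of which carry Riesz kernels, and if its fields
form a $\kappa$--admissible set, then
\[
\|\mathcal{S}\|\leq D^{k+1}(n\ln n+\ln\kappa)^k\ .
\]
\end{proposition}

\begin{proof}
Call a kernel \emph{$t$--spread} if it is one of $K^{(s)}$, $\Gamma_s$,
$\sqrt s\,\partial_q\Gamma_s$, $\sqrt s\,\partial_qK^{(s)}$ with $s\geq t\geq1$.
The last three have $L^1$ norm at most $D$. All four have the form
$s^{-d/2}\psi_1(x/\sqrt s)$ with $|\psi_1(x)|\leq D(1+|x|)^{-d}$. So a
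$t$--spread kernel satisfies
\begin{equation}\label{spread}
\|\psi\|_{1/(1-\theta)}\leq D\theta^{-1}t^{-d\theta/2}\ ,\qquad0<\theta<1\ .
\end{equation}
If $\Omega$ has measure at most $\mathsf{V}$ and $p\in\{2,4\}$, then
$\||\psi|*(1_\Omega|f|)\|_p\leq D(1+\mathsf{V})\|f\|_p$. Together with
H\"older's inequality at the center, this shows that stars with spread kernels
converge absolutely and are bounded by $(D(1+\mathsf{V}))^{4n}$. Hence
\[
\mathfrak{M}:=\sup\ \kappa^{-1/4}\|\mathcal{S}\|<\infty\ ,
\]
the supremum being over all $\kappa\geq1$ and all stars as in the proposition.
We will bound $\mathfrak{M}$ by a bootstrap argument.

\medskip\noindent\emph{Step 1: Exchanging two letters.}
Consider a star with $1$--spread kernels and $\kappa$--admissible fields. Let
$X,X'$ be adjacent letters of the word, attached to distinct vertices
$\mathsf{a},\mathsf{a}'$. Suppose that the path from $\mathsf{a}$ to
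$\mathsf{a}'$ contains a $t$--spread edge. We claim that exchanging the two
letters changes the value by at most
\begin{equation}\label{exchange}
(Dn)^{2n}\,\kappa\,t^{-d/16}\,\mathfrak{M}\ .
\end{equation}
The difference is the same integral with the two letters replaced by their
commutator. Freeze the edges of the path, as well as all other edges whose
kernel is not a Riesz kernel. The latter cost a factor $D^{4n}$. Then
$\zeta:=x_{\mathsf{a}}-x_{\mathsf{a}'}$ is fixed, being a signed sum of the
$z_e$ along the path. Put $\epsilon:=F_{XX'}(\zeta)$. If $\epsilon=0$, the
commutator vanishes. Otherwise it equals $\epsilon Z(x_{\mathsf{a}})$ with the
field
\[
Z(x):=\epsilon^{-1}[X(x),X'(x-\zeta)]\ .
\]
We use $\|[[A,B],C]\|\leq2\|[A,C]\|+2\|[B,C]\|$ for contractions $A,B$. It
gives a commutator majorant of $L^2$ norm at most $4\kappa/\epsilon$ between
$Z$ and the old fields. Used again, it gives $16\kappa/\epsilon^2$ between $Z$
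and $Z$ or $Z^*$. So the enlarged set is $16\kappa\epsilon^{-2}$--admissible.
The contracted star is among those defining $\mathfrak{M}$, and its
contribution is at most
\[
\epsilon\,(16\kappa\epsilon^{-2})^{1/4}\,\mathfrak{M}
=2\kappa^{1/4}\,\mathfrak{M}\,F_{XX'}(\zeta)^{1/2}\ .
\]
It remains to integrate $F_{XX'}(\zeta)^{1/2}$ against the moduli of the at
most $2n$ kernels on the path. By the inequalities of H\"older and Young, the
result is at most $\kappa^{1/2}\prod_e\|\psi_e\|_{1/(1-\theta_e)}$ whenever
$\theta_e>0$ and $\sum_e\theta_e=1/4$. Choose $\theta_e\geq1/8$ on the
$t$--spread edge and $\theta_e\geq1/(16n)$ on the others. Then (\ref{spread})
proves (\ref{exchange}).

\medskip\noindent\emph{Step 2: Reduction to single legs.}
Let $R\geq2$. In Steps 2 and 3 we consider a star all of whose kernels are
$R$--spread Riesz kernels. We write $\simeq$ and $\lesssim$ for relations that
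hold up to an error of norm at most
\[
(Dn)^{Dn}\,\kappa\,R^{-d/16}\,\mathfrak{M}\ .
\]
Our goal is $\|\mathcal{S}\|\lesssim D^{k+1}$.

By Step 1, letters at distinct vertices may be reordered at will. Make the
letters of each vertex consecutive, keeping their relative order, and multiply
them into a single field. This replaces $\kappa$ with $25n^2\kappa$, which the
error term absorbs. Next split the non--central fields and the $f_i$ into real
and imaginary parts. This produces at most $2^{k+4}$ stars, and we consider one
of them.

Write $X\circ L:=\frac12(XL+LX)$. To each leg we associate a self--adjoint
operator--valued function, also called a leg, by the recursion
\[
L=f\quad\text{at the endpoint}\ ,\qquad
L=\psi*(X\circ L')\quad\text{across an edge}\ .
\]
Expanding the products $\circ$ gives an average of reordered words. Hence
$\mathcal{S}\simeq\int O\prod_iL_i$, where $O$ is the central field, or
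$\mathbf{1}$ if there is none. For legs with any $R$--spread kernels, and for
any order of the factors, we claim that
\begin{equation}\label{holder}
\Big\|\int O\prod_iL_i\Big\|\lesssim\sum_i\frac1{p_i}\Big\|\int L_i^{p_i}\Big\|\ .
\end{equation}
Indeed, reorder the integral as $\int A^*OB$, where each of $A,B$ is a leg of
exponent $2$ or a product of two legs of exponent $4$. By the Cauchy--Schwarz
inequality, its norm is at most
$\frac12\|\int A^*A\|+\frac12\|\int B^*B\|$. If $A=L_1L_2$, then
\[
0\leq\int A^*A\simeq\frac12\int(L_1^2L_2^2+L_2^2L_1^2)
\leq\frac12\int(L_1^4+L_2^4)\ ,
\]
and (\ref{holder}) follows. All the stars that occur here and in Step 3 have at
most $4n+2\leq5n$ letters.

\medskip\noindent\emph{Step 3: Removing one edge.}
Let $L=K^{(s)}_{ij}*C$ be a leg of exponent $p$, with $C=X\circ L'$ and
$s\geq R$. We claim that
\begin{equation}\label{onestep}
\Big\|\int L^p\Big\|\lesssim176\,\Big\|\int L'^p\Big\|\ .
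\end{equation}
Since $\int|f|^p\leq1$, iterating (\ref{onestep}) and using (\ref{holder})
then gives $\|\mathcal{S}\|\lesssim D^{k+1}$. The errors accumulate by a factor
of at most $n\,176^n$, which is harmless.

Let $p=2$. The Fourier transform of $K^{(s)}$ is bounded by one. Plancherel's
theorem for $\mathcal{H}$--valued functions thus gives $\int L^2\leq\int C^2$.
Moreover, $\int C^2\simeq\int X^2L'^2$, and (\ref{holder}) proves the claim.

Let $p=4$. For $t\geq s$, put $\su_t:=\Gamma_t*C$ and
$\sg_t:=K^{(t)}_{ij}*C$, so that $\sg_s=L$. Both functions solve the heat
equation, and
\begin{equation}\label{elliptic}
\Delta\sg_t=-\partial_i\partial_j\su_t\ ,
\end{equation}
where $\Delta$ now denotes the Laplacian. As $C\in L^1$, their derivatives of
order $r\geq0$ have $L^4$ norms bounded by a multiple of $t^{-3d/8-r/2}$. This
justifies the integrations by parts below.

Let $Q$ be a product of four factors $\su,\sg,\partial_q\su,\partial_q\sg$ that
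contains exactly two derivatives, and write
$\langle Q\rangle:=\int_s^\infty\dd t\int Q\,\dd x$. At time $t$, the integral
$t\int Q\,\dd x$ is an average of stars in which all edges at the center are
$t$--spread. A permutation of the four factors only exchanges letters on
different legs. By (\ref{exchange}), it changes $\langle Q\rangle$ by at most
\[
(Dn)^{Dn}\kappa\,\mathfrak{M}\int_R^\infty t^{-1-d/16}\,\dd t\ .
\]
Up to $\simeq$, we may therefore compute as if the factors commuted. The heat
equation gives
\begin{gather*}
\int\sg_s^4\simeq12\langle\sg^2|\nabla\sg|^2\rangle\ ,\qquad
\int\su_s^4\simeq12\langle\su^2|\nabla\su|^2\rangle\ ,\\
\int\su_s^2\sg_s^2\simeq\langle2\sg^2|\nabla\su|^2+2\su^2|\nabla\sg|^2
+8\su\sg\,\nabla\su\cdot\nabla\sg\rangle\ .
\end{gather*}
Multiplying (\ref{elliptic}) by $\sg^3$ and integrating gives
$\langle\sg^2\partial_i\sg\,\partial_j\su\rangle
\simeq-\langle\sg^2|\nabla\sg|^2\rangle$. From these four relations one checks,
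by expanding the squares, that
\begin{align*}
176\int\su_s^4-\int\sg_s^4\simeq{}&\int(\sg_s^2-12\su_s^2)^2
+24\big\langle|\sg\nabla\sg+4\su\nabla\su|^2\big\rangle
+48\big\langle|\su\nabla\sg|^2\big\rangle\\
&+48\big\langle|\sg\nabla\sg+e_i\,\sg\,\partial_j\su|^2\big\rangle
+48\sum_{q\neq j}\big\langle|\sg\,\partial_q\su|^2\big\rangle\ .
\end{align*}
On the right side, $|Z|^2$ is read as $\sum_qZ_q^*Z_q$ for a vector $Z$, and as
$Z^*Z$ for a single operator. So the right side is a positive operator, and
$\|\int L^4\|\lesssim176\|\int\su_s^4\|$.

Finally, write one of the four factors of $\su_s^4$ as
$\int\Gamma_s(z)(X\circ L')(\cdot-z)\,\dd z$. For fixed $z$, apply
(\ref{holder}) with $O=X(\cdot-z)$ and the legs
$L'(\cdot-z),\su_s,\su_s,\su_s$. This gives
\[
\Big\|\int\su_s^4\Big\|\lesssim\frac14\Big\|\int L'^4\Big\|
+\frac34\Big\|\int\su_s^4\Big\|\ .
\]
Hence $\|\int\su_s^4\|\lesssim\|\int L'^4\|$, and (\ref{onestep}) is proven.

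\medskip\noindent\emph{Step 4: Bootstrap.}
Take any star as in the proposition. Write each kernel $K^{(s)}$ as
$K^{(\max\{s,R\})}$ plus a kernel of $L^1$ norm at most $D\ln R$. Expand, and
freeze the edges that carry a kernel of the second kind. Steps 2 and 3 apply to
the contracted stars. Since $k\leq4n$ and
$(D\ln R)^{4n}\leq(Dn)^{4n}R^{d/32}$, we obtain
\begin{equation}\label{boot}
\|\mathcal{S}\|\leq D^{k+1}(\ln R)^k+(Dn)^{Dn}\kappa R^{-d/32}\,\mathfrak{M}\ .
\end{equation}
Choose $\ln R=D'(n\ln n+\ln\kappa)$, with $D'=D'(d)$ so large that the
coefficient of $\mathfrak{M}$ is at most $1/2$. Multiply by $\kappa^{-1/4}$ and
take the supremum. As $\kappa^{-1/4}(\ln\kappa)^{4n}\leq(Dn)^{4n}$ and
$\mathfrak{M}$ is finite, we find $\mathfrak{M}\leq(Dn)^{Dn}$. Now insert this
bound into (\ref{boot}) and increase $D'$, so that the last term is at most
one. The proposition follows.
\end{proof}

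\subsection{End of the Proof in the Coulomb Case}

Fix $\eta$, and let $\mathrm{D}$ be $\partial_\eta$, $\partial_\eta^2$, or the
commutator with $G_1=\sum_\nu w'_\nu\mathsf{M}_\nu$. Expand
$\mathrm{D}\sum_\mu w_\mu Y_\mu(t)$ by iterating (\ref{Ystep})--(\ref{Estep})
with $s=0$. For derivatives in $\eta$, the initial terms vanish, and a branch
of the iteration ends when the derivatives fall on a coefficient $h_\nu$. For
the commutator, it ends with one of the initial terms
\[
\mathrm{D}Y_\mu(0)=\sum_{\nu\sim\mu}w'_\nu[\mathsf{M}_\mu,\mathsf{M}_\nu]\ ,
\qquad
\mathrm{D}\mathcal{E}_\mu(0)=\sum_\nu T_{\mu\nu}w'_\nu\mathsf{M}_\nu\ ,
\]
which we count as a last step without time integral. The steps of a term form a
path. For $\partial_\eta^2$, this path may fork once, when the two derivatives
separate.

Consider the terms with $n$ steps in total. Fix the shapes of all labels, the
relative positions in the sums over $\nu\sim\mu$, and all choices made in
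Leibniz's rule and in the ordering of commutators. There are at most $D^n$
possibilities. The times are ordered along each of at most three branches, so
they range over a volume of at most $D^n/(n-1)!$. Each $\mathcal{E}$--step is
generated by a $Y$--step, and a $Y$--step generates at most one
$\mathcal{E}$--step. So the number $k$ of $\mathcal{E}$--steps is at most $n/2$.

At fixed times, what remains is a lattice sum over the vertices of a tree with
$k$ edges, each of which carries a kernel $T$. The summand is a word in at most
$3n$ letters $Y$, $U$ or $\mathbf{1}$. We multiply the bounded coefficients
$h_\nu$ and their derivatives into these letters, at the cost of a factor
$D^n$, and set a letter to zero if its label does not exist in $\Lambda$. Every
vertex carries a letter. Let $1_\fs$ be the indicator function of the positions
of the hoppings along $\fs$. The tree is of one of two kinds:
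\begin{itemize}
\item For the commutator and for $\partial_\eta$, it is a path. One end carries
$w$, and the other carries a translate of $w'$ or $1_\fs$, respectively. Both
functions get the exponent $2$.
\item For $\partial_\eta^2$, it has three legs. They meet at the vertex where
the two derivatives separate, or where both fall on the same $h_\nu$. One leg
ends in $w$, with exponent $2$. The other two, which may have no edge, end in
translates of $1_\fs$, with exponent $4$.
\end{itemize}

Extend the letters and functions to $\R^d$ as constants on unit cubes, so that
the sums become integrals. By Lemma \ref{lem LR}, the resulting fields form a
$\kappa$--admissible set with $\kappa\leq D$. Insert (\ref{decomp}) on each
edge. An edge that carries $\xi\varphi$ is frozen, and the scalar function
$\xi(x,x-z_e)$ is absorbed into a letter. After normalizing the functions, we
are left with stars whose kernels are Riesz kernels. Proposition
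\ref{prop star}, with the parameter $n+1$, bounds them independently of
$\mathsf{V}$ and $\mathcal{H}$, that is, of $\Lambda$. The whole expansion is
thus bounded by the product of the norms of the functions times
\[
\sum_{n\geq1}\frac{D^n}{(n-1)!}\big((n+1)\ln(n+1)\big)^{n/2}<\infty\ .
\]
For the commutator, this proves Theorem \ref{thm dyn} (iii). For the
derivatives of $\tau^{(\eta)}_t(G)$, use $\|w\|_2\leq D|\fs|^{1/2}$ and
$\|1_\fs\|_p\leq D|\fs|^{1/p}$ to get
\[
\|\partial_\eta\tau^{(\eta)}_t(G)\|+\|\partial_\eta^2\tau^{(\eta)}_t(G)\|
\leq D|\fs|\ ,
\]
uniformly in $\eta$. This is (\ref{goal}) with $\varpi(\epsilon)=\epsilon$, and
the proof of Theorem \ref{thm dyn} is complete.

\begin{thebibliography}{99}

\bibitem{BP1} J.-B. Bru and W. de Siqueira Pedra, Microscopic conductivity of
lattice fermions at equilibrium -- Part II: Interacting particles,
arXiv:1702.08881.

\bibitem{BP2} J.-B. Bru and W. de Siqueira Pedra, Lieb--Robinson bounds for
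multi--commutators and applications to response theory, arXiv:1702.08869.

\bibitem{BP3} J.-B. Bru and W. de Siqueira Pedra, From the 2nd law of
thermodynamics to AC--conductivity measures of interacting fermions in
disordered media, arXiv:1703.02276.

\bibitem{BPH} J.-B. Bru, W. de Siqueira Pedra and C. Hertling, Microscopic
conductivity of lattice fermions at equilibrium -- Part I: Non--interacting
particles, arXiv:1611.07730.

\bibitem{CV} M. Coudron and T. Vidick, Interactive proofs with approximately
commuting provers, in: \emph{Proceedings of ICALP 2015}, Springer, 2015.

\bibitem{GLMP} R. L. Greenblatt, M. Lange, G. Marcelli and M. Porta, Adiabatic
evolution of low--temperature many--body systems, \emph{Commun. Math. Phys.}
\textbf{405} (2024).

\bibitem{HLW} J. Henheik, M. Lemm and T. Wessel, Response theory at low
temperature for weakly interacting quantum spin systems, arXiv:2610.25249.

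\bibitem{JP} V. Jak\v{s}i\'c and C.-A. Pillet, A note on the entropy production
formula, \emph{Contemp. Math.} \textbf{327} (2003), 175--180.

\bibitem{LW} M. Lemm and T. Wessel, Enhanced Lieb--Robinson bounds for
commuting long--range interactions, arXiv:2411.19241.

\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of
quantum spin systems, \emph{Commun. Math. Phys.} \textbf{28} (1972), 251--257.

\bibitem{NOS} B. Nachtergaele, Y. Ogata and R. Sims, Propagation of
correlations in quantum lattice systems, \emph{J. Stat. Phys.} \textbf{124}
(2006), 1--13.

\bibitem{NV} F. Nazarov and A. Volberg, Heating of the Ahlfors--Beurling
operator, and estimates of its norm, \emph{St. Petersburg Math. J.} \textbf{15}
(2004), 563--573.

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the
Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{TW} S. Teufel and T. Wessel, Lieb--Robinson bounds, automorphic
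equivalence and LPPL for long--range interacting fermions, arXiv:2507.03319.

\bibitem{WH} Z. Wang and K. R. A. Hazzard, Tightening the Lieb--Robinson bound
in locally--interacting systems, arXiv:1908.03997.

\end{thebibliography}

\end{document}
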